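# An elementary proof that the base of a Lagrangian fibration has no isolated quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Xu proved that the base of a projective Lagrangian fibration is smooth if it has only isolated quotient singularities. Their proof rests on Matsushita's theorem on higher direct images and on the Lefschetz–Riemann–Roch theorem for singular schemes. We give a short proof that uses neither, and no Hodge theory or coherent cohomology. We show that a singular point would force the Hamiltonian flows of the fibration to have arbitrarily small periods, which is impossible. No projectivity or Kähler hypothesis is needed.

## 1. Introduction

Let $(M,\sigma)$ be a holomorphic symplectic manifold of dimension $2n$, not necessarily compact. A *Lagrangian fibration* is a proper surjective holomorphic map $f\colon M\to X$ onto a normal analytic variety, with connected general fibre, such that every irreducible component of every fibre is Lagrangian. This means that the component has dimension $n$ and that $\sigma$ vanishes on its smooth locus.

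**Theorem 1.** *Let $f\colon M\to X$ be a Lagrangian fibration. If $X$ has only isolated quotient singularities, then $X$ is smooth.*

The statement is local on $X$, so it applies to germs. We deduce it from a fixed point theorem.

**Theorem 2.** *Let $f=(f_1,\dots,f_n)\colon M\to B$ be a Lagrangian fibration onto an open ball $B\subset\mathbb C^n$ centred at $0$. Let $\zeta=e^{2\pi\sqrt{-1}/m}$, and let $g$ be an automorphism of $M$ with*
$$g^m=\mathrm{id},\qquad g^*\sigma=\sigma,\qquad f_j\circ g=\zeta^{a_j}f_j\quad(1\le j\le n),$$
*where the $a_j$ are integers with $0<a_j<m$. Then $g$ has a fixed point.*

### Previous results

For projective $f$, both theorems are due to Müller and Z. Xu [MX, Theorems 1.3 and 3.1]. Earlier, Ou [Ou] and Huybrechts and C. Xu [HX] had proved smoothness of the base for projective hyper-Kähler fourfolds; see also [BK].

The proof in [MX] has three ingredients:

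1. an equivariant form of Matsushita's isomorphism $R^if_*\mathcal O_M\cong\Omega_B^i$ [Mat];
2. cohomology and base change;
3. the Baum–Fulton–Quart theorem [BFQ], applied to the possibly non-reduced central fibre.

The deduction from these is short, but Matsushita's theorem is deep. Its proofs [Mat, Sch] rely on the Hodge-theoretic results of Kollár and Saito on direct images of canonical sheaves.

This is the only proof of the local theorem that I know, and it is the one reproduced in Kim's recent note [Kim]. For *compact* hyper-Kähler manifolds, the preprint [OAI] announces that the base is always $\mathbb P^n$, and Liu [Liu] gives a simpler argument when the base has quotient singularities. Those results are global, and their proofs also use Matsushita's isomorphism.

### What is new

The proof below uses none of the three ingredients. It replaces them by Lemmas 3–5, which are proved directly with vector fields and differential forms. The only fixed point formula needed is the topological one for a torus. The only deep input is resolution of singularities, which the proofs of Matsushita's theorem also require.

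The proof also removes the projectivity hypothesis, without assuming that $M$ is Kähler. To my knowledge, Theorems 1 and 2 are new in this generality.

The idea is as follows. Restrict $f$ to a general arc $t\mapsto(c_1t^{a_1},\dots,c_nt^{a_n})$. If $g$ has no fixed point, the tori over the punctured arc carry a nonzero $g$-invariant family of homology classes. Let $\lambda_1(t),\dots,\lambda_n(t)$ be its periods. By Stokes' theorem, $t^{a_j}\lambda_j(t)$ is holomorphic and vanishes at $0$. By invariance it is a function of $t^m$. Hence $\lambda_j(t)\to0$, whereas nonzero period vectors cannot be small.

Several ideas are borrowed. The reduction of Theorem 1 to Theorem 2 follows [BK, HX, MX]. Lemma 3 is a crude form of Yorke's bound [Yor]. The use of a monodromy without fixed points goes back to A'Campo [AC] and Lê [Lê]. Lemma 5 is in the spirit of Malgrange's result that integrals over vanishing cycles tend to zero [Mal].

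## 2. Standard facts

**Resolution** [Hir, BM, Wło]. Let $Z$ be a reduced complex space, and let $A\subset Z$ be a nowhere dense closed analytic subset containing the singular locus. Then there is a proper map $W\to Z$ from a complex manifold, an isomorphism over $Z\setminus A$, such that the preimage of $A$ is a simple normal crossing divisor.

Now let $f\colon M\to B$ be as in Theorem 2, and write $M_b=f^{-1}(b)$.

**Isotropy.** If a holomorphic map $\rho\colon N\to M$ from a connected complex manifold has image in $M_0$, then $\rho^*\sigma=0$.

Indeed, $\sigma$ pulls back to zero on a resolution $\widetilde M_0$ of the reduced fibre, hence on every smooth stratum of $N\times_{M}\widetilde M_0$. This space surjects onto $N$, so by Sard's theorem some stratum maps submersively to $N$ at some point. Thus $\rho^*\sigma$ vanishes on a nonempty open set, and therefore everywhere.

**Liouville tori** (cf. [Arn, §49]). The critical values of $f$ form a proper closed analytic subset $\Delta\subset B$. Define holomorphic vector fields $v_j$ on all of $M$ by $\sigma(\,\cdot\,,v_j)=df_j$. For $b\notin\Delta$ they commute and form a frame of the tangent bundle of $M_b$. Their flows identify $M_b$ with a torus $\mathbb C^n/\Lambda_b$.

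Let $\theta_1,\dots,\theta_n$ be the dual frame of closed holomorphic $1$-forms on $M_b$. The period map $\gamma\mapsto(\int_\gamma\theta_j)_j$ is an isomorphism $H_1(M_b,\mathbb Z)\to\Lambda_b$. For any vector $w\in T_yM$ with $y\in M_b$, evaluation on the $v_j$ gives
$$\sigma(w,\,\cdot\,)|_{T_yM_b}=\sum_j df_j(w)\,\theta_j. \tag{1}$$
The hypotheses on $g$ give $g_*v_j=\zeta^{-a_j}v_j$, and hence
$$g^*\theta_j=\zeta^{-a_j}\theta_j. \tag{2}$$

## 3. Three lemmas

**Lemma 3 (periods are not small).** *There is $\varepsilon>0$ such that $|\lambda|\ge\varepsilon$ for all $b\notin\Delta$ near $0$ and all nonzero $\lambda\in\Lambda_b$.*

*Proof.* Such a $\lambda$ gives a nonconstant closed orbit $y\colon[0,1]\to M_b$ of $\dot y=\sum\lambda_jv_j(y)$. The orbit lies in a fixed compact neighbourhood of $M_0$ and has length $O(|\lambda|)$. If $|\lambda|$ is small, it therefore lies in one of finitely many fixed charts on which the first derivatives of the $v_j$ are bounded. In that chart $|\ddot y|\le C|\lambda||\dot y|$, with $C$ independent of $b$ and $\lambda$. Since $\int_0^1\dot y=0$, we get
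$$0<\max|\dot y|\le\max|\ddot y|\le C|\lambda|\max|\dot y|.$$
Thus $|\lambda|\ge1/C$. ∎

Let $D$ be a disc centred at $0$, and put $D^*=D\setminus\{0\}$. A *degeneration* is a proper surjective holomorphic map $t\colon Y\to D$ from a complex manifold, submersive over $D^*$, such that each point of $Y_0=t^{-1}(0)$ is the centre of a coordinate polydisc in which
$$t=x_1^{e_1}\cdots x_k^{e_k},\qquad e_i\ge1. \tag{3}$$
Fix a Riemannian metric on $Y$.

**Lemma 4 (transport moves points very little).** *Fix an angle $\alpha$. For small $r>0$ there are diffeomorphisms $h_r\colon Y_r\to Y_{re^{\sqrt{-1}\alpha}}$, inducing parallel transport of homology along the circular arc, such that $\sup_y\operatorname{dist}(y,h_r(y))\to0$ as $r\to0$.*

*Proof.* Let $\xi$ be the lift of the angular field $\partial/\partial\arg t$ to $Y\setminus Y_0$ that is orthogonal to the fibres. It is the shortest lift at every point. Cover $Y_0$ by finitely many charts (3) on which the metric is comparable to the Euclidean one. For small $r$ they cover $\{|t|=r\}$.

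At a point of such a chart with $|t|=r$, some $i\le k$ satisfies $|x_i|\le r^{1/(e_1+\dots+e_k)}$. The vector $e_i^{-1}\,\partial/\partial\arg x_i$ is also a lift, and its length is $O(|x_i|)$. So $|\xi|\to0$ uniformly as $r\to0$. Let $h_r$ be the flow of $\xi$ for time $\alpha$. ∎

Call a differential form on an open subset of $Y$ *null* if its pullback to the smooth locus of the reduced divisor $Y_0$ is zero. In a chart (3), this means that its pullback to each hyperplane $x_i=0$ with $i\le k$ is zero.

**Lemma 5 (periods of null forms tend to zero).** *For $t\in D^*$, let $\eta_t$ be a closed holomorphic $1$-form on $Y_t$. Suppose that, near each point of $Y_0$, the $\eta_t$ are the restrictions of a null holomorphic $1$-form $\eta$. Let $\gamma_t\in H_1(Y_t,\mathbb Z)$ be a single-valued, locally constant family over $D^*$. Then $u(t)=\int_{\gamma_t}\eta_t$ extends holomorphically across $0$, with $u(0)=0$.*

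*Proof.* First, a closed null form defined near $Y_0$ is exact near $Y_0$. This is the relative Poincaré lemma, whose proof we recall. Scaling $x\mapsto sx$ in a chart (3) preserves the coordinate hyperplanes, so the usual homotopy operator preserves null forms. A constant null function is zero. Hence the sheaves of smooth null forms, restricted to the topological space $Y_0$, form an exact complex. These sheaves are fine, so the complex of their sections over $Y_0$ is exact too. These sections are the germs of null forms along $Y_0$.

Now put $\Theta=\frac{dt}{t}\wedge\eta$. This depends only on the restrictions $\eta_t$, so the local definitions glue. It is closed because the $\eta_t$ are closed.

In a chart (3), write $\eta=\sum_l A_l\,dx_l$. Since $\eta$ is null, $x_i$ divides $A_l$ whenever $i\le k$ and $l\ne i$. Therefore
$$\Theta=\sum_{i\le k}\sum_{l\ne i}e_i\frac{A_l}{x_i}\,dx_i\wedge dx_l$$
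is holomorphic across $Y_0$. It is also null: for $p\le k$, each term either contains $dx_p$ or is divisible by $x_p$. So for every integer $q\ge0$ the form $t^q\Theta$ is closed and null, and hence exact near $Y_0$.

Carry a cycle representing $\gamma_r$ once around the circle $|t|=r$. It returns to a homologous cycle. The resulting $2$-chain can thus be closed up to a $2$-cycle $\Gamma_r$ by adding a chain in $Y_r$, on which $\Theta$ vanishes. For $r$ small, depending on $q$, the theorems of Stokes and Fubini give
$$0=\int_{\Gamma_r}t^q\Theta=\oint_{|t|=r}t^{q-1}u(t)\,dt.$$
The period $u$ is holomorphic on a punctured neighbourhood of $0$, and we have shown that its Laurent coefficient of $t^{-q}$ vanishes for every $q\ge0$. ∎

## 4. Proof of Theorem 2

**Step 1: a general arc.** Let $D$ be the unit disc, and define
$$\phi\colon D\times B\to B,\qquad \phi(t,c)=(c_1t^{a_1},\dots,c_nt^{a_n}).$$
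The set $\{(y,t,c): t\neq0,\ f(y)=\phi(t,c)\}$ is a manifold of dimension $2n+1$, because the equations can be solved for $c$. Its closure $Z$ in $M\times D\times B$ is analytic and proper over $D\times B$. Take a resolution $W\to Z$, an isomorphism over $t\ne0$, such that $E=\{t=0\}\subset W$ has simple normal crossings. The projection $\rho\colon W\to M$ satisfies
$$f_j\circ\rho=c_jt^{a_j}. \tag{4}$$
In particular, $\rho(E)\subset M_0$.

By Sard's theorem we can choose $c^0\in B$ with $\phi(\frac12,c^0)\notin\Delta$ that is a regular value of $c$ on every component of $E$ and on every intersection of components. Put $b(t)=\phi(t,c^0)$. The set $b^{-1}(\Delta)$ is discrete, so after shrinking $D$ we have $b(t)\notin\Delta$ for all $t\in D^*$.

Let $Y=\{c=c^0\}\subset W$. At a point of $Y\cap E$, the functions $c_1,\dots,c_n$ and local equations $x_1,\dots,x_k$ of the components of $E$ through that point have independent differentials. After multiplying $x_1$ by a unit, we obtain local coordinates on $W$ of the form
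$$(x_1,\dots,x_{n+1},c_1,\dots,c_n),\qquad\text{with}\quad t=x_1^{e_1}\cdots x_k^{e_k}. \tag{5}$$
Over $D^*$, the family $Y$ is the pullback of $f$ along $b$. Hence $t\colon Y\to D$ is a degeneration, and $\rho$ identifies $Y_t$ with the torus $M_{b(t)}$ for $t\ne0$.

**Step 2: the forms $t^{a_j}\theta_j$ satisfy the hypothesis of Lemma 5.** In a chart (5), put
$$\eta=(\rho^*\sigma)(\partial/\partial c_j,\,\cdot\,)|_Y.$$
Since $\partial t/\partial c_j=0$, equations (1) and (4) show that $\eta$ restricts to $t^{a_j}\theta_j$ on $Y_t$.

For $i\le k$, the field $\partial/\partial c_j$ is tangent to the hypersurface $\{x_i=0\}$ of $W$. This hypersurface maps into $M_0$, so $\rho^*\sigma$ pulls back to zero on it by isotropy. Hence $\eta$ is null.

**Step 3: an invariant cycle.** Suppose that $g$ has no fixed point. Then, in any Riemannian metric, it moves all points of a compact neighbourhood of $M_0$ by at least some $\delta>0$. Let $g$ act on $Y\setminus Y_0$ by $(y,t)\mapsto(gy,\zeta t)$.

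Lemma 4, with $\alpha=2\pi/m$, gives maps $h_r\colon Y_r\to Y_{\zeta r}$. For small $r$, the map $h_r$ moves points by less than $\delta$ as measured in $M$, because $\rho$ is uniformly continuous near $Y_0$. So the self-map $T=g^{-1}h_r$ of the torus $Y_r$ has no fixed point. The cohomology of a torus is the exterior algebra on $H^1$, so the Lefschetz fixed point theorem gives
$$\det\bigl(1-T_*\mid H_1(Y_r,\mathbb Z)\bigr)=0.$$
Hence $T_*$ fixes a nonzero integral class.

The map $T$ is the monodromy of the torus bundle $(Y\setminus Y_0)/\langle g\rangle\to D^*/\langle\zeta\rangle$. So this class extends to a locally constant family over $D^*/\langle\zeta\rangle$. Pulling back to $D^*$, we obtain a single-valued, locally constant family
$$0\ne\gamma_t\in H_1(Y_t,\mathbb Z),\qquad \gamma_{\zeta t}=g_*\gamma_t. \tag{6}$$

**Step 4: its periods tend to zero.** Put $\lambda_j(t)=\int_{\gamma_t}\theta_j$ and $u_j(t)=t^{a_j}\lambda_j(t)$. By Step 2 and Lemma 5, $u_j$ is holomorphic at $0$ and $u_j(0)=0$. By (2) and (6), $u_j(\zeta t)=u_j(t)$. So $u_j$ is divisible by $t^m$. Since $a_j<m$,
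$$\lambda_j(t)=O(|t|^{m-a_j})\longrightarrow0\qquad\text{as }t\to0.$$
But $(\lambda_1(t),\dots,\lambda_n(t))$ is a nonzero element of $\Lambda_{b(t)}$, and $b(t)\to0$. This contradicts Lemma 3. ∎

## 5. Proof of Theorem 1

Suppose that $o\in X$ is a singular point. Since $X$ is normal, $n\ge2$. By the standard description of isolated quotient singularities [Pri], we may shrink $X$ so that $(X,o)=(B/G,0)$. Here $B\subset\mathbb C^n$ is a ball, and $G\subset U(n)$ is a nontrivial finite group acting freely on $B\setminus\{0\}$.

The fibre $F=f^{-1}(o)$ has complex codimension $n\ge2$ in the manifold $M$, so $\pi_1(M\setminus F)\cong\pi_1(M)$. The principal $G$-covering $(M\setminus F)\times_XB\to M\setminus F$ therefore extends to a principal $G$-covering $p\colon M'\to M$. The group $G$ acts freely on $M'$ and preserves the symplectic form $p^*\sigma$.

Extend the projection to $B$ by sending $p^{-1}(F)$ to $0$. The resulting $G$-equivariant map $f'\colon M'\to B$ is continuous, hence holomorphic by Riemann's extension theorem. It is proper because $f\circ p$ is proper. Its central fibre is an unramified covering of $F$, and $p$ maps each of its other fibres isomorphically onto a fibre of $f$. So $f'$ is a Lagrangian fibration.

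Take $g\in G$ of order $m>1$, and diagonalise it by a unitary change of coordinates. It has no eigenvalue $1$, so its eigenvalues are $\zeta^{a_j}$ with $0<a_j<m$. By Theorem 2, $g$ has a fixed point on $M'$. This contradicts the freeness of the action. ∎
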